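\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\claim}[2]{\par\medskip\noindent\textbf{#1.} \emph{#2}\par\medskip}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\val}{val}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}

\title[Excluded p-minors and certificates]{Excluded p-minors and
certificates of non-representability for $2$-polymatroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oxley, Semple, and Whittle proposed the following extension of Rota's
conjecture: for each finite field $\F$, the class of $\F$-representable
$2$-polymatroids has finitely many excluded p-minors. We disprove this for
every finite field. In fact, each $\F$-representable $2$-polymatroid is a
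minor of an excluded p-minor. We then show that, when $|\F|\geq 3$, no
other choice of efficiently verifiable reduction operations rescues the
conjecture: certifying that an $n$-element $2$-polymatroid is not
$\F$-representable can require $n^{\Omega(\log n/\log\log n)}$ rank
evaluations. For $6$-polymatroids, over any finite field, it can require
$2^{n^{\Omega(1)}}$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{polymatroid} on a finite set $E$ is a function
$\rho:2^E\to\mathbb{Z}$ such that, for all subsets $X$ and $Y$ of $E$,
\begin{enumerate}
\item $\rho(\emptyset)=0$,
\item $\rho(X)\leq\rho(Y)$ whenever $X\subseteq Y$, and
\item $\rho(X\cup Y)+\rho(X\cap Y)\leq\rho(X)+\rho(Y)$.
\end{enumerate}
It is a \emph{$k$-polymatroid} if no single element has rank greater than
$k$. It is \emph{representable} over a field $\F$ if there are subspaces
$U_e$, for $e\in E$, of a vector space over $\F$ with
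$\rho(X)=\dim\sum_{e\in X}U_e$ for all $X\subseteq E$. Thus, representable
matroids describe sets of points in a projective space, and representable
$2$-polymatroids describe sets of points and lines.

Rota conjectured that representability of matroids over a finite field is
characterized by finitely many excluded minors, and a proof has been
announced by Geelen, Gerards, and Whittle \cite{GGW14}. The same statement
for $2$-polymatroids is false, as Oxley, Semple, and Whittle \cite{OSW16}
showed. They proposed a remedy. Besides deletion and contraction, they
allow the compression of an element of a prickly $3$-separator, an operation
that preserves representability and generalizes series contraction in a
graph. The three operations generate the \emph{p-minors} of a
$2$-polymatroid. (See Section \ref{sec:background} for the definitions.)
They conjectured that, for each finite field $\F$, the class of
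$\F$-representable $2$-polymatroids has finitely many excluded p-minors.
The conjecture is restated in \cite[Section 1]{OSW19}, and representability
problems of this kind motivated both their wheels-and-whirls theorem and
their splitter theorem.

Subsequent work has treated more tractable classes. Bonin and Long
\cite{BL} found the excluded minors for the $2$-polymatroids whose natural
matroids are binary. There is one infinite sequence, and compression
reduces it to a single polymatroid. Young \cite{Young1,Young2} obtained
finite lists for related classes of $k$-polymatroids. Both \cite{BL} and
\cite{Young1} start from the problem of finding the excluded minors for all
binary $2$-polymatroids.

We show that the conjecture of Oxley, Semple, and Whittle is false for every
finite field, and that the excluded minors are as varied as the class
itself. By Theorem \ref{thm:universal}, for any field $\F$, including
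$GF(2)$, every $\F$-representable $2$-polymatroid with $n$ elements is a
minor of an excluded p-minor with $8n+4$ elements. It follows that, for
finite $\F$, there are $2^{\Theta(n^2)}$ excluded p-minors with at most $n$
elements. The closest earlier result is that of Mayhew, Newman, and Whittle
\cite{MNW}: over an \emph{infinite} field, every representable matroid is a
minor of an excluded minor for representability (see also \cite{CG}). Like
them, we violate Ingleton's inequality by changing the rank of one set.
Their construction places points freely, which a fixed finite field does not
allow. Indeed, an excluded minor for $GF(q)$-representable matroids has no
large projective geometry over $GF(q)$ as a minor \cite{GGW06}.

One might hope that further reduction operations would restore a finite list
of obstructions. Such a list would give a short proof of
non-representability: exhibit the reductions and the obstruction. For
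matroids over a prime field, Geelen and Whittle \cite{GW} proved that
$O(n^2)$ rank evaluations suffice to certify non-representability, and
Rota's conjecture gives a constant bound over each finite field. Theorem
\ref{thm:certificates} shows that there is no polynomial bound for
$2$-polymatroids over any finite field other than $GF(2)$. Hence no
reductions that can be verified with polynomially many rank evaluations
yield a finite list (Corollary \ref{cor:norepair}). Over $GF(2)$ we prove
the same for $4$-polymatroids; the length of certificates for binary
$2$-polymatroids remains open. For $6$-polymatroids, over every finite
field, the lower bound is $2^{n^\varepsilon}$ for some $\varepsilon>0$.
These bounds use no complexity-theoretic hypothesis.

Section \ref{sec:background} gives background, and Section
\ref{sec:universal} treats excluded p-minors. The next two sections prepare
for the lower bounds. In Section \ref{sec:partial}, we construct a
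polymatroid that records the ranks of only certain subsets of a vector
configuration. In Section \ref{sec:equations}, we use it to encode a very
large system of equations in a small polymatroid. Encoding equations by
configurations goes back to von Staudt; see \cite{KY} for a version with
matrix unknowns. The point here is that an equation needs no elements of
its own. In Section \ref{sec:certificates}, we choose the equations, using
ideas of Barrington, Beigel, and Rudich \cite{BBR} and Grolmusz
\cite{Grolmusz} for $2$-polymatroids, and of Barrington \cite{Barrington}
and Ben-Or and Cleve \cite{BC} for $6$-polymatroids.

\section{Background}\label{sec:background}

For matroid terminology, see Oxley \cite{Oxley}. We write $[n]$ for
$\{1,2,\ldots,n\}$, angle brackets for linear span, and $1$ for any identity
matrix.

\subsection{Minors and representations}
Let $\rho$ be a polymatroid on $E$. For disjoint sets $C,D\subseteq E$, the
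\emph{minor} obtained by \emph{contracting} $C$ and \emph{deleting} $D$ is
the polymatroid $Z\mapsto\rho(Z\cup C)-\rho(C)$ on $E-(C\cup D)$. It
depends only on the values of $\rho$ on the interval $[C,E-D]$ of $2^E$.
Minors of $\F$-representable polymatroids are $\F$-representable. An
\emph{excluded minor} for $\F$-representability is a polymatroid that is not
$\F$-representable, although all of its proper minors are.

It is well known that axioms (2) and (3) need only be checked within
intervals of the form $[Z,Z\cup\{e,f\}]$. Ingleton \cite{Ingleton} proved
that if $\rho$ is representable over some field, then, for all
$A,B,C,D\subseteq E$, writing unions by juxtaposition,
\begin{multline}\label{eq:ingleton}
\rho(A)+\rho(B)+\rho(ABC)+\rho(ABD)+\rho(CD)\\
\leq\rho(AB)+\rho(AC)+\rho(AD)+\rho(BC)+\rho(BD).
\end{multline}

Given a representation $(U_e)_{e\in E}$ of $\rho$, a \emph{dependency} on
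$Y\subseteq E$ is a tuple $(d_e)_{e\in Y}$ with $d_e\in U_e$ and
$\sum d_e=0$. These form a space of dimension
$\sum_{e\in Y}\rho(e)-\rho(Y)$.

\subsection{Compression and p-minors}
The definitions here are from \cite{OSW16}; see also
\cite[Section 1]{OSW19}. Let $\rho$ be a $2$-polymatroid on $E$. If
$\rho(e)>0$, then the \emph{compression} of $\rho$ by $e$ is the
$2$-polymatroid on $E-e$ given by
\begin{equation}\label{eq:compression}
\rho_{\downarrow e}(Z)=\min\{\rho(Z)+1,\ \rho(Z\cup e)\}-1.
\end{equation}
Compressing an element of rank $0$ is the same as deleting it. A set
$Z\subseteq E$ with $|Z|\geq2$ is a \emph{prickly $3$-separator} if
\begin{itemize}
\item[(P1)] each element of $Z$ has rank $2$, and
$\rho(Z)+\rho(E-Z)-\rho(E)=2$;
\item[(P2)] $\rho((E-Z)\cup Z')=\rho(E-Z)+|Z'|$ for all
$Z'\subsetneq Z$; and
\item[(P3)] $\rho(Z)=|Z|+1$, and $\rho(Z')=|Z'|+2$ for all
$Z'\subsetneq Z$ with $|Z'|\geq2$.
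\end{itemize}
A \emph{p-minor} is obtained by a sequence of deletions, contractions, and
compressions of elements of prickly $3$-separators. Every p-minor of an
$\F$-representable $2$-polymatroid is $\F$-representable \cite{OSW16,OSW19}.
\emph{Excluded p-minors} are defined in the same way as excluded minors.
Thus, every excluded p-minor is an excluded minor, and an excluded minor
with no prickly $3$-separator is an excluded p-minor.

\subsection{Block columns}
A \emph{$c$-column} over $\F$ is a linear map from $\F^c$ to a vector space
over $\F$. A $1$-column is just a vector, and the reader may wish to keep
that case in mind. The \emph{rank} of a family $(v_z)_{z\in Z}$ of
$c$-columns with a common codomain is $\dim\sum_{z\in Z}\im v_z$. A
\emph{dependency} of the family is a tuple $(u_z)_{z\in Z}$ of vectors in
$\F^c$ with $\sum v_zu_z=0$. The \emph{nullity} is the dimension of the
space of dependencies, so the rank and nullity add to $c|Z|$. Replacing
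$v_z$ by $v_zG$, for an invertible matrix $G$, changes no rank; we call this
\emph{rescaling}.

A family is \emph{independent} if its nullity is $0$. It is a
\emph{circuit} if its nullity is $c$ and each proper subfamily is
independent. The space of dependencies of a circuit projects isomorphically
onto each coordinate. Hence a circuit satisfies a relation $\sum v_zG_z=0$
in which each $G_z$ is invertible and any one chosen $G_z$ is $1$.

\subsection{Local representability}
Fix $k$. We call a $k$-polymatroid $\rho$ on $E$ \emph{$t$-locally
$\F$-representable} if, for each collection of at most $t$ subsets of $E$,
some $\F$-representable $k$-polymatroid on $E$ agrees with $\rho$ on all of
those subsets. In other words, no $t$ rank evaluations certify that $\rho$
is not $\F$-representable. We call $\rho$ \emph{strongly non-representable}
if no positive integer multiple of $\rho$ is representable over any field.

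\section{The excluded p-minors for the class of $\F$-representable
$2$-polymatroids}\label{sec:universal}

We now state the first of our two main results.

\begin{thm}\label{thm:universal}
Let $\F$ be any field, let $k\geq2$, and let $\sigma$ be an
$\F$-representable $k$-polymatroid on $[n]$, where $n\geq1$. There is a
$k$-polymatroid $\rho$ with $(k+2)(2n+1)$ elements such that
\begin{enumerate}
\item every proper minor of $\rho$ is $\F$-representable;
\item $\rho$ is not representable over any field;
\item $\rho$ has a minor isomorphic to $\sigma$; and
\item if $k=2$, then $\rho$ has no prickly $3$-separator, and so $\rho$ is
an excluded p-minor for $\F$-representability.
\end{enumerate}
\end{thm}

Before proving the theorem, we put a representation of $\sigma$ into a
convenient form. Set $h=2n+1$ and $d=(k-1)h$. Let
$V=V_1\oplus\cdots\oplus V_h$, where each $V_i$ is a $k$-dimensional space
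over $\F$ with a fixed basis, two members of which are $a_i$ and $b_i$. Set
\[
a=a_1+\cdots+a_h\qquad\text{and}\qquad V_b=\langle b_1,\ldots,b_h\rangle .
\]

\begin{lemma}\label{lem:normalform}
There are a basis $s_1,\ldots,s_d$ of a complement $V_s$ of $V_b$ in $V$,
and a set $J\subseteq[d]$, such that $s_1+\cdots+s_d=a$ and $\sigma$ is
represented by the images of $V_1,\ldots,V_n$ in the quotient of $V$ by
$\langle s_j:j\in J\rangle+V_{n+1}+\cdots+V_h$.
\end{lemma}

\begin{proof}
Let $U_1,\ldots,U_n$ represent $\sigma$, and let $\pi$ be a linear map on
$V_1\oplus\cdots\oplus V_n$ with $\pi(V_i)=U_i$ for each $i\in[n]$. Writing
$\beta_i(v)$ for the $b_i$-coordinate of $v$, set
\[
K=\Bigl\{v+\sum_{i=1}^n\beta_i(v)\,a_{n+i}\ :\ v\in\ker\pi\Bigr\}.
\]
If the member of $K$ that comes from $v$ lies in $V_b$, then each
$\beta_i(v)$ is $0$ and $v\in V_b$, so $v=0$. Thus $K\cap V_b=0$. The
$a_h$-coordinate shows that $a\notin K+V_b$. Therefore a basis of $K$,
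together with $a$, extends to a basis of a complement of $V_b$. In that
basis, replace $a$ by $a$ minus the sum of the other members. The new basis
has sum $a$. Let $J$ index the basis of $K$ in it. The last assertion holds
since $K+V_{n+1}+\cdots+V_h=\ker\pi\oplus V_{n+1}\oplus\cdots\oplus V_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Let $W=V\oplus\langle x_1,\ldots,x_h,p,t\rangle$, where the $h+2$ new
vectors are independent. Let $E$ consist of elements $e_i$, $f_i$, and
$l_i$, for $i\in[h]$, and $g_j$, for $j\in[d]$, so $|E|=(k+2)h$. Assign
subspaces of $W$ to these elements as follows.
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
element & $e_i$ & $f_i$ & $g_j$ & $l_i$\\ \hline
subspace & $V_i$ & $\langle x_i,\,p\rangle$ & $\langle s_j,\,p+t\rangle$
& $\langle x_i,\,b_i+t\rangle$\\ \hline
\end{tabular}
\end{center}
Let $A$, $B$, $C$, and $D$ be the sets of all $e_i$, all $f_i$, all $g_j$,
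and all $l_i$, respectively. Set $X=A\cup B$ and $Y=C\cup D$. For
$Z\subseteq E$, let $W(Z)$ be the sum of the subspaces assigned to the
elements of $Z$. Set
\[
u=a+x_1+\cdots+x_h.
\]
For $\lambda\in\{0,1\}$, the images of the assigned subspaces in
$W/\langle u+\lambda t\rangle$ represent a $k$-polymatroid $\rho_\lambda$,
where
\[
\rho_\lambda(Z)=
\begin{cases}
\dim W(Z)-1,&\text{if }u+\lambda t\in W(Z),\\
\dim W(Z),&\text{otherwise.}
\end{cases}
\]
Set $w=\dim W-1=kh+h+1$.

\claim{\ref{thm:universal}.1}{The polymatroids $\rho_0$ and $\rho_1$ agree
on all sets other than $X$ and $Y$. Also, $\rho_0(X)=\rho_0(Y)=w-1$ and
$\rho_1(X)=\rho_1(Y)=w$.}

Each of $W(X)$ and $W(Y)$ is a complement of $\langle t\rangle$ in $W$, and
each contains $u$ since $a\in V_s$. This gives the second assertion.

Now assume that $\rho_0(Z)\neq\rho_1(Z)$. Then $W(Z)$ contains exactly one
of $u$ and $u+t$, so $t\notin W(Z)$. Hence $Z$ does not meet both $B$ and
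$C$, and $Z$ contains no pair $\{e_i,l_i\}$. Since the $x_i$-coordinate of
$u$ is nonzero, $Z$ contains $f_i$ or $l_i$ for each $i$. Projecting onto
$V$ gives
\begin{equation}\label{eq:cover}
a\in\sum_{e_i\in Z}V_i+\langle s_j:g_j\in Z\rangle+V_b.
\end{equation}
First assume that $Z\cap C=\emptyset$. The $a_i$-coordinates in
(\ref{eq:cover}) give $A\subseteq Z$. Thus $Z\cap D=\emptyset$, so
$B\subseteq Z$, and so $Z=X$. Now assume that $Z\cap C\neq\emptyset$. Then
$Z\cap B=\emptyset$, so $D\subseteq Z$, and so $Z\cap A=\emptyset$. Since
$a=s_1+\cdots+s_d$ and the $s_j$ are independent modulo $V_b$, we get
$C\subseteq Z$ from (\ref{eq:cover}). Thus $Z=Y$, which proves
\ref{thm:universal}.1.

Define $\rho$ by setting $\rho(X)=w-1$ and $\rho(Y)=w$, and by letting it
agree with $\rho_0$ and $\rho_1$ elsewhere.

\claim{\ref{thm:universal}.2}{The function $\rho$ is a $k$-polymatroid, and
parts \emph{(1)} and \emph{(3)} hold.}

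Since $X$ and $Y$ are complements, each proper interval of $2^E$ omits at
least one of them. So, on each such interval, $\rho$ agrees with $\rho_0$ or
with $\rho_1$. This gives both the polymatroid axioms and part (1). If
$Z\subseteq A\cup C$, then $W(Z)\subseteq V\oplus\langle p+t\rangle$, so
$\rho(Z)=\dim W(Z)$. By Lemma \ref{lem:normalform}, contracting
$\{e_i:i>n\}\cup\{g_j:j\in J\}$ and restricting to $\{e_1,\ldots,e_n\}$
gives $\sigma$.

\claim{\ref{thm:universal}.3}{The sets $A,B,C,D$ violate Inequality
\emph{(\ref{eq:ingleton})}, so part \emph{(2)} holds.}

We have $\rho(A)+\rho(B)=kh+(h+1)=w$ and
$\rho(ABC)=\rho(ABD)=\rho(CD)=w$, so the left side is $4w$. On the right
side, $\rho(AB)=w-1$, and the other terms are as follows, where $i$ ranges
over $[h]$.
\begin{center}
\begin{tabular}{|c||c|c|c|}
\hline
$Z$ & $W(Z)$ & contains $u$ & $\rho(Z)$\\ \hline
$AC$ & $V\oplus\langle p+t\rangle$ & no & $kh+1$\\
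$AD$ & $V\oplus\langle x_i,\,t\rangle$ & yes & $w-1$\\
$BC$ & $V_s\oplus\langle x_i,\,p,\,t\rangle$ & yes & $kh+1$\\
$BD$ & $\langle x_i,\,b_i+t,\,p\rangle$ & no & $2h+1$\\ \hline
\end{tabular}
\end{center}
The right side is therefore $2(w-1)+2kh+2h+3=4w-1$.

\claim{\ref{thm:universal}.4}{If $z$ and $z'$ are distinct elements and
$\{z,z'\}$ is not one of the pairs $\{e_i,l_i\}$, then
$\rho(E-\{z,z'\})=\rho(E)$.}

It suffices to show that $W'=W(E-\{z,z'\})+\langle u\rangle$ is $W$. Since
$|B|,|C|\geq3$, we have $p,t\in W'$. If $\{z,z'\}$ is contained in $X$ or in
$Y$, then $W'$ contains $W(Y)$ or $W(X)$, so $W'=W$. Thus we may take
$z\in X$ and $z'\in Y$. If $z=f_i$, then $W'$ contains $V$ and each $x_j$
with $j\neq i$; it contains $u$, and so it contains $x_i$. Now let $z=e_i$.
Then $W'$ contains each $x_j$, and so it contains $a$. If $z'=g_j$, then
$W'$ contains $V_b$ and each $s_{j'}$ with $j'\neq j$; it contains $a$, and
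so it contains $s_j$. If $z'=l_j$ with $j\neq i$, then $W'$ contains $V_s$,
and $V_j$, and each $b_{j'}$ with $j'\neq j$. In each case $W'=W$, which
proves \ref{thm:universal}.4.

Finally, let $k=2$ and assume that $Z$ is a prickly $3$-separator. For
distinct $z,z'\in Z$, property (P2) gives $\rho(E-\{z,z'\})<\rho(E-z)$. By
\ref{thm:universal}.4, we must have $Z=\{e_i,l_i\}$ for some $i$. That set
has rank $4$, contrary to (P3).
\end{proof}

For instance, while $U_{2,4}$ is the only excluded minor for binary
matroids, every binary projective geometry is a minor of an excluded p-minor
for binary $2$-polymatroids. We can also count the excluded p-minors.

\begin{cor}\label{cor:count}
For each finite field $\F$, the class of $\F$-representable $2$-polymatroids
has $2^{\Theta(n^2)}$ non-isomorphic excluded p-minors with at most $n$
elements. In particular, the conjecture of Oxley, Semple, and Whittle fails
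for every finite field.
\end{cor}

\begin{proof}
The matrices $[\,1\mid M\,]$, where $M$ is an $s\times s$ matrix of zeros
and ones, represent distinct matroids on $[2s]$, since the fundamental
circuits determine $M$. This gives at least $2^{s^2}/(2s)!$ isomorphism
classes. Each occurs as a minor of an excluded p-minor with $16s+4$
elements, and such a polymatroid has at most $3^{16s+4}$ minors. The lower
bound follows. For the upper bound, an excluded minor $\rho$ is determined
by $\rho(e)$ and the deletion and contraction of $e$, for any one element
$e$. Each of those two minors is given by a matrix over $\F$ with at most
$2n$ rows and $2n$ columns.
\end{proof}

\section{Polymatroids from partial rank functions}\label{sec:partial}

In the proof above, certain pairs of elements span $t$, and no set that
contains such a pair can distinguish $\rho_0$ from $\rho_1$. We now turn
this effect into a general construction.

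Let $\Gamma$ be a simple graph with vertex set $R$, and let $A$ be a finite
set disjoint from $R$. A subset of $R\cup A$ is \emph{stable} if it contains
no edge of $\Gamma$. It is \emph{visible} if it is stable or it contains
$A$. A \emph{partial rank function of order $c$} is an integer-valued
function $r$ on the visible sets with $r(\emptyset)=0$ and $r(z)=c$ for all
$z\in R\cup A$.

Let $E$ consist of the elements of $R\cup A$ and all triples
$(p,p',\alpha)$, where $p$ and $p'$ are adjacent in $\Gamma$ and
$\alpha\in A$. The triples $(p,p',\alpha)$ and $(p',p,\alpha)$ are
\emph{mates}, with \emph{label} $\alpha$. For $p\in R$, let $P_p$ consist of
$p$ and all triples with first entry $p$. For $Y\subseteq E$, let $H(Y)$
consist of
\begin{itemize}
\item each $p\in R$ with $P_p\subseteq Y$, and
\item each $\alpha\in A$ that is in $Y$ or labels a pair of mates contained
in $Y$.
\end{itemize}
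If $H(Y)$ contains an edge of $\Gamma$, then it contains $A$. Thus $H(Y)$ is
always visible. Set
\[
\gamma(Y)=\sum_{p\in R}\min\{|Y\cap P_p|,\,|P_p|-1\}
+\#\{\text{pairs of mates that meet }Y\}.
\]
For a partial rank function $r$ of order $c$, define
\begin{equation}\label{eq:rhor}
\rho_r(Y)=r(H(Y))+c\,\gamma(Y).
\end{equation}
Note that $\rho_r$ takes the value $c$ on each element of $R\cup A$ and $2c$
on each triple. Also, $\rho_{\mu r}=\mu\rho_r$ for each positive integer
$\mu$.

\begin{lemma}\label{lem:partial}
Let $r$ be a partial rank function of order $c$ and let $\F$ be a field.
\begin{enumerate}
\item If there is a family $(v_z)_{z\in R\cup A}$ of $c$-columns over $\F$
in which each visible set $Z$ has rank $r(Z)$, then $\rho_r$ is an
$\F$-representable $2c$-polymatroid.
\item If $\rho_r$ is an $\F$-representable polymatroid, then there is a
family $(v_z)_{z\in R\cup A}$ of $c$-columns over $\F$ in which each stable
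set $Z$ has rank $r(Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part (1), let $U$ be the codomain of the maps $v_z$. In a new direct
summand, take independent $c$-columns $x_\ell$, one for each triple $\ell$,
and $y_\pi$, one for each pair $\pi$ of mates. Set $U_\alpha=\im v_\alpha$
for $\alpha\in A$, and
\[
U_p=\im\Bigl(v_p-\sum_{\ell\in P_p-p}x_\ell\Bigr)
\]
for $p\in R$. For each pair $\pi=\{\ell,\ell'\}$ of mates, taken in either
order and with label $\alpha$, set
\[
U_\ell=\im x_\ell+\im y_\pi\qquad\text{and}\qquad
U_{\ell'}=\im x_{\ell'}+\im(y_\pi+v_\alpha).
\]
Apart from the $v_\alpha$, the $c$-columns just used fall into groups, one
for each set $P_p$ and one for each pair $\pi$. Modulo $U$, each group is a
circuit, and the spans of the groups form a direct sum. The columns in the
group for $P_p$ add to $v_p$, and those in the group for $\pi$ differ by
$v_\alpha$. Hence $\sum_{e\in Y}U_e$ has dimension $c\,\gamma(Y)$ modulo
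$U$, and its intersection with $U$ is $\sum_{z\in H(Y)}\im v_z$. So these
subspaces represent $\rho_r$.

For part (2), let $(U_e)_{e\in E}$ represent $\rho_r$. Consider a triple
$\ell\in P_p$ with mate $\ell'$, and let $Y=E-\{p,\ell,\ell'\}$. Then
$H(Y\cup\ell)=H(Y)$ and $\gamma(Y\cup\ell)=\gamma(Y)+2$, so
$U_\ell\cap\sum_{e\in Y}U_e=0$. Thus, a dependency $d$ on $E$ with
$d_{\ell'}=0$ and $d_p=0$ also has $d_\ell=0$. It follows that there is a
linear map $\theta_\ell:U_p\to U_\ell$ such that
\begin{equation}\label{eq:theta}
d_\ell=\theta_\ell(d_p)\quad\text{for every dependency $d$ on $E$ with
}d_{\ell'}=0.
\end{equation}
For $z\in R\cup A$, identify $\F^c$ with $U_z$. Let $v_\alpha$ be the
inclusion map of $U_\alpha$, and define
$v_p(u)=u+\sum_{\ell\in P_p-p}\theta_\ell(u)$ for $u\in U_p$.

Let $Z$ be stable, and set $Y=(Z\cap A)\cup\bigcup_{p\in Z\cap R}P_p$. This
set contains no pair of mates. By (\ref{eq:theta}), the map
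$d\mapsto(d_z)_{z\in Z}$ is an isomorphism from the dependencies on $Y$ onto
the dependencies of $(v_z)_{z\in Z}$. Also, $H(Y)=Z$ and $\gamma(Y)$ is
twice the number of triples in $Y$. So the nullity of $(v_z)_{z\in Z}$ is
$\sum_{e\in Y}\rho_r(e)-\rho_r(Y)=c|Z|-r(Z)$, as needed.
\end{proof}

\section{Encoding large systems of equations}\label{sec:equations}

Fix an integer $m\geq3$ and a nonempty finite set $I$. A \emph{test} is a
sequence $T=(T_1,\ldots,T_m)$ of subsets of $I$. An \emph{assignment of
order $c$} over a field is a family $S=(S_{j,i})_{j\in[m],\,i\in I}$ of
invertible $c\times c$ matrices over that field. Set
\[
L_j(T,S)=\sum_{i\in T_j}S_{j,i}\qquad\text{and}\qquad
\val(T,S)=L_1(T,S)L_2(T,S)\cdots L_m(T,S).
\]
We say that $S$ \emph{passes} $T$ if $\val(T,S)=1$.

Consider a Boolean circuit, with gates of fan-in at most two, that has one
output for each pair $(j,i)\in[m]\times I$. On each input it produces a test
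$T$, where $i\in T_j$ if and only if output $(j,i)$ is $1$. It
\emph{generates} the set of all tests so produced. Its \emph{size} is the
number of gates plus the number of outputs. In the next result, the number
of elements depends on this size and not on the number of tests.

\begin{prop}\label{prop:encode}
Let $\mathcal{T}$ be generated by a Boolean circuit of size $N$. Let
$(S^y)_{y\in X}$, where $X$ is finite and $|X|\geq5$, be assignments of
order $c$ over $\F$. Assume that
\begin{itemize}
\item[(i)] $\val(T,S^y)$ is invertible for all $T\in\mathcal{T}$ and
$y\in X$;
\item[(ii)] for each $T\in\mathcal{T}$, there is at most one $y\in X$ for
which $S^y$ does not pass $T$; and
\item[(iii)] no assignment, of any order over any field, passes all tests in
$\mathcal{T}$.
\end{itemize}
Then there is a strongly non-representable $2c$-polymatroid with $O(N^5)$
elements that is $(|X|-1)$-locally $\F$-representable.
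\end{prop}

\begin{proof}
We start with the usual translation of a Boolean circuit into a graph
$\Gamma_0$. Its vertex set is a disjoint union of \emph{classes}. Each gate
has a class, whose vertices are the ways to give values to the wires at that
gate that are consistent with the gate. Each output $(j,i)$ has a class of
two vertices, which give its wire the values $0$ and $1$; call the second of
these $z_{j,i}$. Two vertices are adjacent if they give some wire different
values. Let $\mathcal{K}$ be the set of classes. Thus
$3\leq|\mathcal{K}|=N$, and each class is a clique with at most four
vertices. A \emph{transversal} is a stable set of $\Gamma_0$ that meets
every class. Each transversal $\tau$ records a computation, and so gives a
test $T(\tau)\in\mathcal{T}$, where $i\in T(\tau)_j$ if and only if
$z_{j,i}\in\tau$. Every test in $\mathcal{T}$ arises in this way.

Let $A=\{\alpha_1,\ldots,\alpha_m\}$, with subscripts read modulo $m$, and
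let $R=[m]\times(V(\Gamma_0)\cup\mathcal{K})$. Call the elements of
$[m]\times V(\Gamma_0)$ \emph{ordinary}, and set
$B_j=\{j\}\times\mathcal{K}$. Define the graph $\Gamma$ on $R$ as follows.
Ordinary elements $(j,z)$ and $(j',z')$ are adjacent if and only if $z$ and
$z'$ are adjacent in $\Gamma_0$. An element $(j,\kappa)$ of $B_j$ is
adjacent to all elements outside $B_j\cup(\{j\}\times\kappa)$. Thus, a
stable subset of $R$ is
\begin{itemize}
\item[(a)] a subset of some $B_j$,
\item[(b)] a pair $\{(j,\kappa),(j,z)\}$ with $z\in\kappa$, or
\item[(c)] a set of ordinary elements.
\end{itemize}
For each transversal $\tau$, the set $Z_\tau=[m]\times\tau$ is stable.

Let $S$ be one of the assignments $S^y$. Fix $\kappa_0\in\mathcal{K}$, and
take independent $c$-columns $a_j$ and $w_{j,\kappa}$ over $\F$, for
$j\in[m]$ and $\kappa\in\mathcal{K}-\kappa_0$. Define $w_{j,\kappa_0}$ by
\begin{equation}\label{eq:wsum}
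\sum_{\kappa\in\mathcal{K}}w_{j,\kappa}=-a_{j+1}.
\end{equation}
Set $v_{\alpha_j}=a_j$ and $v_{(j,\kappa)}=w_{j,\kappa}$, and, for
$z\in\kappa$, set
\begin{equation}\label{eq:ordinary}
v_{(j,z)}=
\begin{cases}
w_{j,\kappa}+a_jS_{j,i},&\text{if $z=z_{j,i}$ for some $i\in I$,}\\
w_{j,\kappa},&\text{otherwise.}
\end{cases}
\end{equation}
Each of these columns is injective. For a transversal $\tau$, write $L_j$
for $L_j(T(\tau),S)$. By (i), each $L_j$ is invertible. Equations
(\ref{eq:wsum}) and (\ref{eq:ordinary}) give
\begin{equation}\label{eq:blocksum}
\sum_{z\in\tau}v_{(j,z)}=a_jL_j-a_{j+1}.
\end{equation}

\claim{\ref{prop:encode}.1}{If $Z$ is visible and is not one of the sets
$Z_\tau$, then its rank does not depend on $y$. The nullity of
$Z_\tau\cup A$ is $cm$, and that of $Z_\tau$ is the dimension of the fixed
space of $\val(T(\tau),S)$.}

The first assertion is clear if $A\subseteq Z$ or if $Z\cap R$ has type (a).
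For type (b), either $S$ does not appear, or the two columns have the same
span as $w_{j,\kappa}$ and $a_j$, since $S_{j,i}$ is invertible.

Now let $Z\cap R$ have type (c). For each $j$ and $\kappa$, the set $Z$ has
at most one element in $\{j\}\times\kappa$. Let $J$ be the set of those $j$
for which it has one for every $\kappa$. Modulo $\sum_j\im a_j$, the only
relations among the $w_{j,\kappa}$ are those in (\ref{eq:wsum}). So a
dependency of $Z$ takes a common value $u_j$ on the elements of $Z\cap R$
with first entry $j$, and $u_j=0$ if $j\notin J$. If $J=\emptyset$, then $Z$
is independent. Otherwise, since $Z$ is stable, there is a single
transversal $\tau$ with $J\times\tau\subseteq Z$. By (\ref{eq:blocksum}),
the dependencies of $Z$ correspond to the tuples $(u_1,\ldots,u_m)$ with
\begin{equation}\label{eq:chain}
u_j=0\ \text{ for }j\notin J,\qquad
L_ju_j=u_{j-1}\ \text{ for }\alpha_j\notin Z.
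\end{equation}
The assertions about $Z_\tau\cup A$ and $Z_\tau$ follow. If $Z\neq Z_\tau$,
then there is a $j_0$ with $j_0\notin J$ or $\alpha_{j_0}\in Z$. Set
$G_{j_0}=1$ and, going around the cycle, $G_j=G_{j-1}L_j$ for $j\neq j_0$.
In the variables $u'_j=G_ju_j$, system (\ref{eq:chain}) becomes the same
system with each $L_j$ replaced by $1$. So the nullity of $Z$ does not
depend on $y$, which proves \ref{prop:encode}.1.

Let $r_y$ be the partial rank function given by the columns for $S^y$. Let
$r$ agree with every $r_y$ on the visible sets other than the sets $Z_\tau$,
and set $r(Z_\tau)=c(|Z_\tau|-1)$. By \ref{prop:encode}.1, we have
$r_y(Z_\tau)=r(Z_\tau)$ whenever $S^y$ passes $T(\tau)$. By (ii) and
Equation (\ref{eq:rhor}), for each $Y\subseteq E$ there is at most one $y$
with $\rho_{r_y}(Y)\neq\rho_r(Y)$. Each $\rho_{r_y}$ is an
$\F$-representable $2c$-polymatroid by Lemma \ref{lem:partial}. Hence, on
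any $|X|-1$ sets, $\rho_r$ agrees with such a polymatroid. Each instance of
a polymatroid axiom involves at most four sets, so $\rho_r$ is a
$2c$-polymatroid, and it is $(|X|-1)$-locally $\F$-representable. Since
$m\leq N$ and $|R|\leq5N^2$, it has $O(N^5)$ elements.

\claim{\ref{prop:encode}.2}{The polymatroid $\rho_r$ is strongly
non-representable.}

Assume that $\mu\rho_r$ is representable over a field $\K$, and set
$c'=\mu c$. By Lemma \ref{lem:partial}, there is a family $(v_z)$ of
$c'$-columns over $\K$ in which each stable set $Z$ has rank $\mu r(Z)$. We
now write $a_j$ and $w_{j,\kappa}$ for the columns $v_{\alpha_j}$ and
$v_{(j,\kappa)}$ of this family. The following stable sets are circuits in
the families constructed above, and so are circuits in this one:
\begin{itemize}
\item $B_j\cup\alpha_{j+1}$;
\item $\{(j,\kappa),(j,z),\alpha_j\}$, when $z\in\kappa$ and $z=z_{j,i}$ for
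some $i$; and
\item $\{(j,\kappa),(j,z)\}$, for every other $z\in\kappa$.
\end{itemize}
Using circuits of the first kind, rescale the columns $w_{j,\kappa}$ so that
(\ref{eq:wsum}) holds. Using the others, rescale the columns of the ordinary
elements so that (\ref{eq:ordinary}) holds for some assignment $S$ of order
$c'$ over $\K$. Then (\ref{eq:blocksum}) holds for each transversal $\tau$,
with $L_j=L_j(T(\tau),S)$.

Thus, any $u_1,\ldots,u_m\in\K^{c'}$ give a dependency of $Z_\tau\cup A$,
with the value $u_j$ on $\{j\}\times\tau$ and $u_{j-1}-L_ju_j$ on
$\alpha_j$. The nullity of $Z_\tau\cup A$ is $c'm$, so there are no other
dependencies. Those that vanish on $A$ correspond to the fixed vectors $u_m$
of $L_1L_2\cdots L_m$. The nullity of $Z_\tau$ is $c'$, so
$L_1L_2\cdots L_m=1$. Hence $S$ passes every test in $\mathcal{T}$, contrary
to (iii).
\end{proof}

We next give a general way to obtain condition (iii). Let $\F$ be finite,
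and let $\Lambda$ be the ring of $c\times c$ matrices over $\F$, where
$(c,|\F|)\neq(1,2)$. Zelinsky \cite{Zelinsky} proved that every element of
such a ring is a sum of two units. Let $X=\{0,1\}^t$, where $t\geq3$. Call a
function from $X$ to the units of $\Lambda$ \emph{basic} if it depends on at
most two coordinates. All operations on functions are pointwise. A set
$\mathcal{F}$ of functions from $X$ to the units of $\Lambda$ is
\emph{admissible} if
\begin{itemize}
\item it contains all basic functions and is closed under inverses, and
\item each member is a product $f_1f_2\cdots f_s$ of basic functions such
that every partial product $f_1f_2\cdots f_i$ is in $\mathcal{F}$.
\end{itemize}
Fix an admissible set $\mathcal{F}$ and let $I=\mathcal{F}\times[5]$. (The
five copies allow sums with repeated terms.) Let $\mathbf{1}\in I$ be the
first copy of the constant function $1$. For $y\in X$, define the assignment
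$S^y$ by
\[
S^y_{j,(f,s)}=f(y).
\]
Call a test $T$ \emph{short} if every $S^y$ passes it, $|T_j|\leq5$ for all
$j$, and $T_j=\{\mathbf{1}\}$ for all but at most three $j$.

\begin{lemma}\label{lem:short}
Let $S$ be an assignment, of any order $c'$ over any field $\K$, that passes
all short tests. Then there is a $y\in X$ such that $S^y$ passes every test
that $S$ passes.
\end{lemma}

\begin{proof}
Set $G_j=S_{1,\mathbf{1}}\cdots S_{j,\mathbf{1}}$. Then $G_0=1$, and
$G_m=1$ by a short test. Replacing each $S_{j,i}$ by
$G_{j-1}S_{j,i}G_j^{-1}$ changes the value of no test, so we may assume that
each $S_{j,\mathbf{1}}$ is $1$. Short tests now show that $S_{j,(f,s)}$ is
the inverse of $S_{j',(f^{-1},1)}$ whenever $j\neq j'$. Since $m\geq3$, the
matrix $S_{j,(f,s)}$ depends only on $f$; call it $S_f$. Further short
tests, each having the inverse of the product or sum as one factor, give
\[
S_{fg}=S_fS_g\qquad\text{and}\qquad
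S_{f_1+\cdots+f_s}=S_{f_1}+\cdots+S_{f_s}\quad(s\leq5)
\]
whenever all of the subscripts are in $\mathcal{F}$.

For a set $D$ of at most two coordinates, let $\Lambda_D$ be the ring of
functions $X\to\Lambda$ that depend only on the coordinates in $D$. Its
units are basic, and each of its elements is a sum of two units. For a unit
$f$, the equation $1=f+(-f)+1$ gives $S_{-f}=-S_f$. Hence, if at most six
units of $\Lambda_D$ add to $0$, then so do the corresponding matrices. It
follows that the rule $\phi(f+g)=S_f+S_g$, for units $f$ and $g$, gives a
well-defined additive map on $\Lambda_D$ with $\phi(f)=S_f$ for each unit
$f$. By distributivity, $\phi$ is a ring homomorphism. The maps for
different sets $D$ agree on the intersections of their domains.

Each coordinate function $\eta_a:X\to\{0,1\}\subseteq\Lambda$ is a central
idempotent. So the matrices $\phi(\eta_a)$ are idempotents that commute with
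each other and with $\phi(\Lambda)$, where $\Lambda$ is identified with the
constant functions. Thus, for some $y\in X$, the space
\[
U=\{u\in\K^{c'}:\phi(\eta_a)u=y_au\text{ for all }a\in[t]\}
\]
is nonzero, and it is invariant under $\phi(\Lambda)$. A basic function $f$
is a polynomial in two of the $\eta_a$ with coefficients in $\Lambda$, so
$S_f$ acts on $U$ as $\phi(f(y))$. By admissibility, the same holds for all
$f\in\mathcal{F}$. Hence, for any test $T$, the matrix $\val(T,S)$ acts on
$U$ as $\phi(\val(T,S^y))$. The ring $\Lambda$ is simple, so it acts
faithfully on $U$. Therefore $\val(T,S)=1$ implies that $\val(T,S^y)=1$.
\end{proof}

\begin{cor}\label{cor:needle}
With the notation above, assume that a Boolean circuit of size $N$ produces,
on each input $x\in X$, a test $T^x$ such that $\val(T^x,S^y)=1$ for all
$y\neq x$, while $\val(T^x,S^x)$ is invertible and is not $1$. Then there is
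a strongly non-representable $2c$-polymatroid with $N^{O(1)}$ elements that
is $(|X|-1)$-locally $\F$-representable.
\end{cor}

\begin{proof}
Let $\mathcal{T}$ consist of the short tests and the tests $T^x$. There are
at most $m^3(|I|+1)^{15}$ short tests, and $m|I|\leq N$. By adding inputs
that select either $T^x$ or one of the short tests, we generate
$\mathcal{T}$ by a Boolean circuit of size $N^{O(1)}$. Conditions (i) and
(ii) of Proposition \ref{prop:encode} clearly hold. If some assignment
passed all tests in $\mathcal{T}$, then, by Lemma \ref{lem:short}, some
$S^y$ would pass $T^y$. So condition (iii) holds too.
\end{proof}

\section{The length of certificates of
non-representability}\label{sec:certificates}

We can now prove our second main result.

\begin{thm}\label{thm:certificates}
For each finite field $\F$, there is an $\varepsilon>0$ such that, for all
sufficiently large $n$, there is a strongly non-representable
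$k$-polymatroid with $n$ elements that is $t(n)$-locally $\F$-representable,
in each of the following cases:
\begin{enumerate}
\item $|\F|\geq3$, $k=2$, and $t(n)=n^{\varepsilon\log n/\log\log n}$;
\item $|\F|=2$, $k=4$, and $t(n)=n^{\varepsilon\log n/\log\log n}$;
\item $\F$ is arbitrary, $k=6$, and $t(n)=2^{n^\varepsilon}$.
\end{enumerate}
\end{thm}

\begin{proof}
We can add elements of rank $0$, so it suffices to find examples with at
most $n$ elements. Implied constants may depend on $\F$.

We begin with case (1), where we take $c=1$ and $\Lambda=\F$. Let $p$ be the
characteristic of $\F$, let $\ell$ be a prime that divides $|\F|-1$, and let
$\omega\in\F$ have multiplicative order $\ell$. For a large integer $h$, let
$P$ and $Q$ be the least powers of $p$ and $\ell$, respectively, that exceed
$\sqrt h$. Then $P$ and $Q$ are coprime, $PQ>h$, and $P+Q=O(\sqrt h)$. Let
$X$ be the set of binary strings that consist of $h$ blocks, each of length
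$\lceil\log_2h\rceil$. Thus $|X|\geq h^h$.

For $x,y\in X$, let $\delta$ be the number of blocks in which $x$ and $y$
differ. For $J\subseteq[h]$, let $e_J=e_J(x,y)$ be $1$ if they differ in
every block indexed by $J$, and $0$ otherwise. Let $a$ be $1$ if $Q$ divides
$\delta$, and $0$ otherwise. Define $b$ in the same way using $P$. Since
$0\leq\delta<PQ$, we have $ab=1$ if and only if $x=y$. The next statement is
the device used in \cite{BBR,Grolmusz}.

\claim{\ref{thm:certificates}.1}{We have
$a\equiv\sum_{|J|<Q}(-1)^{|J|}e_J\pmod\ell$ and
$b\equiv\sum_{|J|<P}(-1)^{|J|}e_J\pmod p$.}

The first sum is $\sum_{i<Q}(-1)^i\binom{\delta}{i}$. This is $1$ if
$\delta=0$, and otherwise it is $(-1)^{Q-1}\binom{\delta-1}{Q-1}$. Now
$(-1)^{Q-1}\equiv1\pmod\ell$. By Lucas's theorem, the binomial coefficient
is $1$ modulo $\ell$ if $\delta-1\equiv Q-1\pmod Q$, and is $0$ modulo
$\ell$ otherwise. The second congruence is proved in the same way.

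For $x\in X$ and $J\subseteq[h]$ with $|J|<Q$, define $g_{J,x}:X\to\F$ by
$g_{J,x}(y)=\omega^{(-1)^{|J|}e_Jb}$. The first congruence gives
\begin{equation}\label{eq:needle}
\prod_{|J|<Q}g_{J,x}(y)=\omega^{ab}=
\begin{cases}
\omega,&\text{if }y=x,\\
1,&\text{otherwise.}
\end{cases}
\end{equation}
Since $e_Jb\in\{0,1\}$ and $e_Je_{J'}=e_{J\cup J'}$, the second congruence
gives, in $\F$,
\begin{equation}\label{eq:lowdegree}
g_{J,x}(y)=1+\bigl(\omega^{(-1)^{|J|}}-1\bigr)
\sum_{|J'|<P}(-1)^{|J'|}e_{J\cup J'}(x,y).
\end{equation}

\claim{\ref{thm:certificates}.2}{The hypothesis of Corollary
\emph{\ref{cor:needle}} holds with $N=\exp(O(\sqrt h\log h))$.}

For a set $D$ of coordinates, let $\chi_D(y)=\prod_{i\in D}\omega^{y_i}$.
Since $\omega\neq1$, the functions $\chi_{D'}$ with $D'\subseteq D$ form a
basis of the space of functions $X\to\F$ that depend only on the coordinates
in $D$. Let $\mathcal{D}$ be the collection of sets $D$ that meet at most
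$P+Q$ blocks. Let $\mathcal{F}$ consist of the basic functions and the
functions $u\chi_D^{\pm1}$, where $u\in\F-0$ and $D\in\mathcal{D}$. This set
is admissible. Index the $m$ entries of a test by the sets $J\subseteq[h]$
with $|J|<Q$. Both $m$ and $|\mathcal{F}|$ are $\exp(O(\sqrt h\log h))$.

By Equation (\ref{eq:lowdegree}), we can write
$g_{J,x}=\sum_{D\in\mathcal{D}}u_{J,D}(x)\chi_D$ with $u_{J,D}(x)\in\F$. Set
\[
T^x_J=\{(u_{J,D}(x)\chi_D,\,1)\ :\ D\in\mathcal{D},\ u_{J,D}(x)\neq0\}.
\]
Then $L_J(T^x,S^y)=g_{J,x}(y)$, so Equation (\ref{eq:needle}) gives the
required values. By (\ref{eq:lowdegree}) again, each $u_{J,D}(x)$ is a sum
of $\exp(O(\sqrt h\log h))$ terms, each of which depends on
$O(\sqrt h\log h)$ bits of $x$. Any function from $\{0,1\}^s$ to $\F$ is
computed by a Boolean circuit with $O(2^s)$ gates, so
\ref{thm:certificates}.2 follows.

Corollary \ref{cor:needle} now gives a strongly non-representable
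$2$-polymatroid with $\exp(O(\sqrt h\log h))$ elements that is
$(h^h-1)$-locally $\F$-representable. Take
$h=\lfloor\varepsilon'(\log n/\log\log n)^2\rfloor$ for a small constant
$\varepsilon'>0$. Then there are at most $n$ elements, and
$h\log h=\Omega((\log n)^2/\log\log n)$. This proves case (1).

For case (2), let $\rho$ be the example just found for $GF(4)$. A subspace
of dimension $d$ over $GF(4)$ has dimension $2d$ over $GF(2)$, so the
$4$-polymatroid $2\rho$ has the required properties.

For case (3), take $c=3$ and $X=\{0,1\}^h$, where $h\geq4$ is a power of
$2$. Let $\mathcal{F}$ be the set of basic functions, so
$|\mathcal{F}|=O(h^2)$. Write $E_{ab}$ for the matrix units. Following
\cite{Barrington,BC}, we use the identity
\[
(1+uE_{ad})(1+vE_{db})(1+uE_{ad})^{-1}(1+vE_{db})^{-1}=1+uvE_{ab},
\]
where $\{a,b,d\}=[3]$ and $u,v\in\F$. Let $\xi_i$ be $1$ if $x_i=y_i$, and
$0$ otherwise. By repeatedly splitting the product $\xi_1\cdots\xi_h$ into
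halves and applying the identity, we write $1+\xi_1\cdots\xi_hE_{13}$ as a
product of $m=h^2$ factors of the form $1\pm\xi_iE_{ab}$. The signs and
subscripts do not depend on $x$ or $y$. For fixed $x$, the $j$-th factor is
a basic function $f_j$ of $y$, and which function it is depends on just one
bit of $x$. Set $T^x_j=\{(f_j,1)\}$. Then $\val(T^x,S^y)$ is $1+E_{13}$ if
$y=x$, and is $1$ otherwise. So Corollary \ref{cor:needle} applies with
$N=O(h^4)$. It gives a strongly non-representable $6$-polymatroid with
$h^{O(1)}$ elements that is $(2^h-1)$-locally $\F$-representable. Case (3)
follows.
\end{proof}

We end with the consequence for Rota's conjecture. Call a relation $\preceq$
on $k$-polymatroids \emph{polynomially certifiable} if, for each $\sigma$,
there is a polynomial $\pi_\sigma$ with the following property. Whenever
$\sigma\preceq\rho$, where $\rho$ has ground set $E$, there is a collection
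of at most $\pi_\sigma(|E|)$ subsets of $E$ such that $\sigma\preceq\rho'$
for every $k$-polymatroid $\rho'$ on $E$ that agrees with $\rho$ on those
subsets.

The minor relation is polynomially certifiable, with $\pi_\sigma$ constant.
Compressions cause no difficulty either. By Equation
(\ref{eq:compression}), if we contract the elements of $C$, compress those
of $D$, and delete some others, in any order, then the rank of a remaining
set $Z$ is $\psi(Z)-\psi(\emptyset)$, where
\[
\psi(Z)=\min\{\rho(Z\cup C\cup D')+|D-D'|\ :\ D'\subseteq D\}.
\]
This is the minimum of a submodular function, so it can be found with
polynomially many evaluations of $\rho$ \cite{GLS}. Hence the next result
covers, in particular, every rule for permitting compressions that can
itself be checked with polynomially many rank evaluations.

\begin{cor}\label{cor:norepair}
Let $\F$ be a finite field. Let $k\geq2$ if $|\F|\geq3$, and let $k\geq4$ if
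$|\F|=2$. For any polynomially certifiable relation $\preceq$ on
$k$-polymatroids, there is no finite set $\mathcal{O}$ such that the
$\F$-representable $k$-polymatroids are exactly those $\rho$ for which no
$\sigma\in\mathcal{O}$ satisfies $\sigma\preceq\rho$.
\end{cor}

\begin{proof}
Assume that $\mathcal{O}$ exists, and let $\rho$ be an $n$-element example
from case (1) or (2) of Theorem \ref{thm:certificates}. Then
$\sigma\preceq\rho$ for some $\sigma\in\mathcal{O}$, and this is certified
by the ranks of at most $\max_{\sigma\in\mathcal{O}}\pi_\sigma(n)$ sets. For
large $n$, some $\F$-representable $k$-polymatroid $\rho'$ agrees with
$\rho$ on those sets. Thus $\sigma\preceq\rho'$, which is a contradiction.
\end{proof}

The proof of case (1) of Theorem \ref{thm:certificates} needs a nonzero
scalar other than $1$. For binary $2$-polymatroids, Theorem
\ref{thm:universal} shows that p-minors do not give a finite list of
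obstructions, but we do not know whether non-representability has
certificates of polynomial length.

\begin{thebibliography}{99}

\bibitem{Barrington} D.~A. Barrington, Bounded-width polynomial-size
branching programs recognize exactly those languages in $NC^1$,
\emph{J. Comput. System Sci.} 38 (1989) 150--164.

\bibitem{BBR} D.~A.~M. Barrington, R. Beigel, and S. Rudich, Representing
Boolean functions as polynomials modulo composite numbers,
\emph{Comput. Complexity} 4 (1994) 367--382.

\bibitem{BC} M. Ben-Or and R. Cleve, Computing algebraic formulas using a
constant number of registers, \emph{SIAM J. Comput.} 21 (1992) 54--58.

\bibitem{BL} J.~E. Bonin and K. Long, The excluded minors for three classes
of $2$-polymatroids having special types of natural matroids,
arXiv:2209.03797.

\bibitem{CG} R. Campbell and J. Geelen, On the complex-representable
excluded minors for real-representability, arXiv:1801.08656.

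\bibitem{GGW06} J. Geelen, B. Gerards, and G. Whittle, On Rota's conjecture
and excluded minors containing large projective geometries,
\emph{J. Combin. Theory Ser. B} 96 (2006) 405--425.

\bibitem{GGW14} J. Geelen, B. Gerards, and G. Whittle, Solving Rota's
conjecture, \emph{Notices Amer. Math. Soc.} 61 (2014) 736--743.

\bibitem{GW} J. Geelen and G. Whittle, Certifying non-representability of
matroids over prime fields, arXiv:1101.4691.

\bibitem{Grolmusz} V. Grolmusz, Superpolynomial size set-systems with
restricted intersections mod $6$ and explicit Ramsey graphs,
\emph{Combinatorica} 20 (2000) 71--86.

\bibitem{GLS} M. Gr\"otschel, L. Lov\'asz, and A. Schrijver, The ellipsoid
method and its consequences in combinatorial optimization,
\emph{Combinatorica} 1 (1981) 169--197.

\bibitem{Ingleton} A.~W. Ingleton, Representation of matroids, in
\emph{Combinatorial Mathematics and its Applications}, Academic Press,
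London, 1971, 149--167.

\bibitem{KY} L. K\"uhne and G. Yashfe, Representability of matroids by
$c$-arrangements is undecidable, \emph{Israel J. Math.} 252 (2022) 95--147.

\bibitem{MNW} D. Mayhew, M. Newman, and G. Whittle, On excluded minors for
real-representability, \emph{J. Combin. Theory Ser. B} 99 (2009) 685--689.

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, second edition, Oxford
University Press, Oxford, 2011.

\bibitem{OSW16} J. Oxley, C. Semple, and G. Whittle, A wheels-and-whirls
theorem for $3$-connected $2$-polymatroids, \emph{SIAM J. Discrete Math.}
30 (2016) 493--524.

\bibitem{OSW19} J. Oxley, C. Semple, and G. Whittle, A splitter theorem for
$3$-connected $2$-polymatroids, \emph{Electron. J. Combin.} 26 (2019) Paper
2.37; arXiv:1706.08027.

\bibitem{Young1} F. Young, The excluded minors for $k$-polymatroids with
binary $k$-natural matroids, arXiv:2304.02743.

\bibitem{Young2} F. Young, The essential bound of a polymatroid and its
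applications to excluded minor problems, arXiv:2311.18279.

\bibitem{Zelinsky} D. Zelinsky, Every linear transformation is a sum of
nonsingular ones, \emph{Proc. Amer. Math. Soc.} 5 (1954) 627--630.

\end{thebibliography}

\end{document}
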